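\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\wt}{wt}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\qnom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Chow Rings of Vector Space Matroids via Rotation of Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hameister, Rao, and Simpson expressed the Hilbert series of the Chow ring of a vector space matroid in terms of the major index, excedances, and fixed points of permutations. We give a short proof of their formula, in every rank, that assumes only the Feichtner--Yuzvinsky monomial basis. Earlier proofs depend on the Shareshian--Wachs formula for the $\maj$-$\exc$ $q$-Eulerian polynomials. We replace it by one operation on words: move the first letter to the end and add $1$ to it. The Shareshian--Wachs formula and the formulas for the Charney--Davis quantities follow as corollaries.
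\end{abstract}

\maketitle

\section{Introduction}
Chow rings of matroids were introduced by Feichtner and Yuzvinsky \cite{fy} and became central to matroid theory through the Hodge theory of Adiprasito, Huh, and Katz \cite{ahk}. Hameister, Rao, and Simpson \cite{hrs} discovered that, for the matroids of finite vector spaces, the Hilbert series of these rings enumerate permutations by major index and excedance number.

Their proof combines the monomial basis of \cite{fy} with Poincar\'e duality, a lemma of Wachs on fixed points \cite{wac}, and a generating function of Shareshian and Wachs \cite{sw}. Liao \cite{liao} later recovered the formula from an equivariant computation, and Br\"and\'en and Vecchi \cite{bv} developed the underlying recurrences for general posets. To our knowledge, every existing proof reaches the permutation statistics through the theorem of Shareshian and Wachs, and this is where the difficulty lies. That theorem was proved using quasisymmetric functions, a two-colored Gessel--Reutenauer bijection, and Lyndon factorization. A second proof, by Foata and Han \cite{fh}, uses Lyndon words and the Kim--Zeng decomposition. Here we show that rotating a word is enough.

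\subsubsection*{Organization}
The results and the plan of the proof are stated below, and Section \ref{sec:background} fixes notation. Section \ref{sec:hilbert} contains the entire proof of the main theorem. Sections \ref{sec:cd} and \ref{sec:uniform} deduce the Charney--Davis quantities and the case of uniform matroids, and Section \ref{sec:future} raises two questions.

\subsection{Summary of main results}
For $1\le r\le n$, let $M_r(\FF_q^n)$ be the matroid on the nonzero vectors of $\FF_q^n$ in which a set is independent when it is linearly independent and has at most $r$ elements. Write $H_{n,r}(t)$ for the Hilbert series of its Chow ring, and $F_{n,k}$ for the set of permutations in $\Sym_n$ that fix at least $k$ points.

\begin{thm}[\cite{hrs}, Theorem 1.1]\label{thm:main}
For every prime power $q$ and all $1\le r\le n$,
\[
H_{n,r}(t)=\sum_{\sigma\in\Sym_n}q^{\maj(\sigma)-\exc(\sigma)}t^{\exc(\sigma)}
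-\sum_{j=r}^{n-1}\ \sum_{\sigma\in F_{n,n-j}}q^{\maj(\sigma)-\exc(\sigma)}t^{j-\exc(\sigma)}.
\]
\end{thm}

\begin{rmk}
The 2018 preprint of \cite{hrs} prints the last exponent as $r-\exc(\sigma)$. This is a misprint: for $n=3$ and $r=1$ it would leave a term $t^2$, although $H_{3,1}(t)=1$. The exponent $j-\exc(\sigma)$ is the one produced by the proof in \cite{hrs}, and the one quoted in \cite[Theorem 1.1]{liao}.
\end{rmk}

Our proof encodes permutations by words of nonnegative integers, as MacMahon did \cite{mac}, and separates off the fixed points, as Chen and Xu did \cite{cx}. Both steps are proved in full below. The new step is to apply the rotation
\[
(w_1,w_2,\dots,w_n)\longmapsto(w_2,\dots,w_n,w_1+1).
\]
It shows at once that derangements satisfy the same recurrence as the basis monomials of the Chow ring. The basis itself (Theorem \ref{thm:fy}) is the only result we quote without proof.

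For odd $r$, the \emph{Charney--Davis quantity} of $M_r(\FF_q^n)$ is $(-1)^{(r-1)/2}H_{n,r}(-1)$. Setting $t=-1$ in our argument gives the second theorem of \cite{hrs}.

\begin{thm}[\cite{hrs}, Theorem 1.2]\label{thm:cd}
For odd $r\le n$,
\[
H_{n,r}(-1)=\sum_{a=0}^{(r-1)/2}\qnom{n}{2a}E_{2a,q}
=1+[n]_q!\sum_{a=1}^{(r-1)/2}\frac{(-1)^a}{[n-2a]_q!}\,\Delta_{a,q}.
\]
Here $E_{2a,q}$ is the $q$-secant number defined by \eqref{eq:secant}, and $\Delta_{a,q}$ is the $a\times a$ determinant whose $(i,j)$ entry is $1/[2(i-j+1)]_q!$ for $j\le i+1$ and $0$ otherwise.
\end{thm}

\section{Definitions and Background}\label{sec:background}
This section recalls the monomial basis of the Chow ring and the statistics we need. Throughout, $\NN=\{0,1,2,\dots\}$, $[n]=\{1,\dots,n\}$, and $[m]_t=1+t+\dots+t^{m-1}$, with $[0]_t=0$. We also put
\[
(q;q)_n=\prod_{i=1}^n(1-q^i),\qquad [n]_q!=\prod_{i=1}^n[i]_q,\qquad
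\qnom nk=\frac{(q;q)_n}{(q;q)_k\,(q;q)_{n-k}}.
\]
For a prime power $q$, the last expression counts the $k$-dimensional subspaces of $\FF_q^n$.

\subsection{Chow Rings of Matroids}
Let $M$ be a loopless matroid with least flat $\bot$ and greatest flat $\top$. Its \emph{Chow ring} $A(M)$ is generated over $\ZZ$ by variables $x_F$ of degree $1$, one for each flat $F\ne\bot$. The relations are $x_Fx_G=0$ for incomparable $F$ and $G$, and $\sum_{F\ni e}x_F=0$ for each element $e$ of $M$. The \emph{Hilbert series} is $\sum_i\rank_\ZZ A^i(M)\,t^i$.

\begin{thm}[\cite{fy}, Corollary 1]\label{thm:fy}
A $\ZZ$-basis of $A(M)$ is formed by the monomials $x_{F_1}^{a_1}\cdots x_{F_\ell}^{a_\ell}$, where $\ell\ge0$, $\bot=F_0<F_1<\dots<F_\ell$ is a chain of flats, and
\[
1\le a_i\le \rank F_i-\rank F_{i-1}-1\qquad(1\le i\le\ell).
\]
\end{thm}

We say that this monomial \emph{ends at} $F_\ell$; in particular, $1$ ends at $\bot$. The proper flats of $M_r(\FF_q^n)$ correspond to the subspaces of dimension less than $r$, with rank equal to dimension, and $\top$ has rank $r$.

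\subsection{Permutation Statistics and Polynomials}
Call the entry $\sigma(i)$ of $\sigma\in\Sym_n$ \emph{low}, \emph{fixed}, or \emph{high} according as $\sigma(i)<i$, $\sigma(i)=i$, or $\sigma(i)>i$. Then $\exc(\sigma)$ counts the high entries and $\fix(\sigma)$ counts the fixed ones. A \emph{descent} is an index $i$ with $\sigma(i)>\sigma(i+1)$, and $\maj(\sigma)$ is the sum of the descents. Let $\mathcal D_n\subseteq\Sym_n$ be the set of derangements, and define
\[
A_n(t)=\sum_{\sigma\in\Sym_n}q^{\maj(\sigma)-\exc(\sigma)}t^{\exc(\sigma)},\qquad
d_n(t)=\sum_{\sigma\in\mathcal D_n}q^{\maj(\sigma)-\exc(\sigma)}t^{\exc(\sigma)}.
\]
We suppress $q$ from this notation. Note that $d_0(t)=1$.

The (signed) \emph{$q$-secant numbers} $E_{2a,q}$ are the coefficients of $x^{2a}/(q;q)_{2a}$ in the reciprocal of $\sum_{a\ge0}x^{2a}/(q;q)_{2a}$. Equivalently,
\begin{equation}\label{eq:secant}
E_{0,q}=1,\qquad \sum_{b=0}^a\qnom{2a}{2b}E_{2b,q}=0\quad(a\ge1).
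\end{equation}

\section{Hilbert series of vector space matroids}\label{sec:hilbert}
In this section we prove Theorem \ref{thm:main}. We first find a recurrence for $d_n(t)$ and then recognize it in the Chow ring.

\subsection{Method for counting permutations by words}\label{sec:words}
In this subsection $q$ is an indeterminate, and sums over words are formal Laurent series in $q$. The resulting identities \eqref{eq:wachs}, \eqref{eq:key}, and \eqref{eq:rec} involve only Laurent polynomials, so they may be evaluated at any nonzero $q$.

For a word $w=(w_1,\dots,w_n)\in\NN^n$, let $|w|$ be the sum of its letters. Its \emph{blocks} are the possibly empty sets $B_c=\{v\in[n]:w_v=c\}$ for $c\in\NN$. Write each block in increasing order and concatenate:
\[
\sigma_w=\cdots\mid B_2\mid B_1\mid B_0 .
\]
This is a permutation in one-line notation. Conversely, cutting a permutation $\sigma$ into increasing blocks $\dots,B_1,B_0$ specifies a word $w$ with $\sigma_w=\sigma$. We write $\exc(w)$ and $\fix(w)$ for the statistics of $\sigma_w$, and set
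\[
\wt(w)=q^{|w|}(t/q)^{\exc(w)}.
\]
The difference $\sigma_w(i)-i$ weakly increases along a block. Therefore
\begin{equation}\label{eq:shape}
\text{each block lists its low entries, then its fixed entries, then its high entries.}\tag{$*$}
\end{equation}

\begin{lem}[MacMahon]\label{lem:mac}
For $\sigma\in\Sym_n$, we have $\sum_{w:\,\sigma_w=\sigma}q^{|w|}=q^{\maj(\sigma)}/(q;q)_n$.
\end{lem}
\begin{proof}
Put $b_i=w_{\sigma(i)}-w_{\sigma(i+1)}$ for $i<n$, and $b_n=w_{\sigma(n)}$. Then $\sigma_w=\sigma$ exactly when all $b_i\ge0$ and $b_i\ge1$ at each descent $i$. Since $|w|=\sum_i ib_i$, the sum is a product of $n$ geometric series with the stated value.
\end{proof}

Taking $\sigma$ to be the identity shows that multisets of $m$ nonnegative integers, weighted by $q$ to the power of their sum, have generating function $1/(q;q)_m$.

\begin{lem}[cf.\ \cite{cx}]\label{lem:fix}
Given $w\in\NN^n$, delete every letter $w_p$ for which $p$ is a fixed point of $\sigma_w$. Let $u$ be the remaining word and $\mu$ the multiset of deleted letters.
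\begin{enumerate}
\item[(a)] The map $w\mapsto(u,\mu)$ is a bijection from the words with $\fix(w)=n-k$ to the pairs consisting of a word $u\in\NN^k$ with $\fix(u)=0$ and a multiset $\mu$ of $n-k$ nonnegative integers. Moreover, $\exc(u)=\exc(w)$.
\item[(b)] For $n\ge1$, we have $w_n=0$ if and only if $0\in\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A permutation $\sigma$ with $n-k$ fixed points amounts to a choice of nonfixed positions $i_1<\dots<i_k$ and a derangement $\gamma\in\mathcal D_k$, through $\sigma(i_s)=i_{\gamma(s)}$. The renumbering $i_s\mapsto s$ is increasing, so it preserves relative order, low entries, and high entries. If $\sigma=\sigma_w$, the blocks of $u$ are those of $w$ with the fixed entries removed and the others renumbered. Hence $\sigma_u=\gamma$, which gives $\fix(u)=0$ and $\exc(u)=\exc(w)$.

To recover $w$ from a pair $(u,\mu)$, we must add one fixed entry to the block $B_c$ of $u$ for each copy of $c$ in $\mu$. By \eqref{eq:shape}, these can only go between the low and the high entries of that block. This determines the fixed positions, and hence $\sigma$ and its division into blocks. The enlarged blocks are indeed increasing. The old entries keep their relative order, a low entry to the left of a fixed point $p$ satisfies $\sigma(i)<i<p$, and a high entry to its right satisfies $\sigma(i)>i>p$. So $(u,\mu)$ has exactly one preimage.

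(b) If $w_n=0$, then $n$ is the last entry of the last block $B_0$, so it is fixed. Conversely, suppose $B_0$ contains a fixed entry. By \eqref{eq:shape}, its last entry $\sigma_w(n)$ is not low, so it equals $n$. Thus $w_n=0$.
\end{proof}

Lemmas \ref{lem:mac} and \ref{lem:fix}(a) give
\begin{equation}\label{eq:words}
\sum_{\substack{w\in\NN^n\\ \fix(w)=n-k}}\wt(w)=\frac{d_k(t)}{(q;q)_k}\cdot\frac1{(q;q)_{n-k}}.
\end{equation}
Multiplying by $(q;q)_n$ and applying Lemma \ref{lem:mac} on the left, we obtain an identity that goes back to Wachs \cite{wac}:
\begin{equation}\label{eq:wachs}
\sum_{\substack{\sigma\in\Sym_n\\ \fix(\sigma)=n-k}}q^{\maj(\sigma)-\exc(\sigma)}t^{\exc(\sigma)}=\qnom nk d_k(t).
\end{equation}

We now come to the rotation.

\begin{lem}\label{lem:rot}
For $n\ge1$, the map $w\mapsto w'=(w_2,\dots,w_n,w_1+1)$ is a bijection from $\NN^n$ to the words in $\NN^n$ with positive last letter. It satisfies
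\[
|w'|=|w|+1,\qquad \exc(w')+\fix(w')=\exc(w)+1.
\]
\end{lem}
\begin{proof}
Only the last equation needs proof. Let $c=w_1$. In passing from $w$ to $w'$, each entry $v\ge2$ becomes $v-1$ and stays in its block. The entry $1$, which was first in $B_c$, becomes the entry $n$, which is last in $B_{c+1}$. Since $B_{c+1}$ immediately precedes $B_c$, no entry changes position. Hence $\sigma_{w'}(i)\ge i$ exactly when either $\sigma_w(i)>i$ or $\sigma_w(i)=1$, and these two cases are disjoint.
\end{proof}

\begin{ex}
The word $w=(1,0,1,2,0,1)$ has $\sigma_w=4\mid1\,3\,6\mid2\,5$, with high entries $4$ and $6$. Deleting its fixed point $3$ gives $\mu=\{1\}$ and $u=(1,0,2,0,1)$, with $\sigma_u=3\mid1\,5\mid2\,4$. Rotating $w$ gives $w'=(0,1,2,0,1,2)$ and $\sigma_{w'}=3\,6\mid2\,5\mid1\,4$, which has three entries that are not low.
\end{ex}

\begin{prop}\label{prop:key}
For $n\ge1$,
\begin{equation}\label{eq:key}
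\sum_{k=0}^n\qnom nk d_k(t)\,t^{n-k}=t\sum_{k=0}^n\qnom nk d_k(t).
\end{equation}
Equivalently,
\begin{equation}\label{eq:rec}
d_n(t)=\sum_{k=0}^{n-1}\qnom nk d_k(t)\,t\,[n-k-1]_t .
\end{equation}
\end{prop}
\begin{proof}
Lemma \ref{lem:rot} gives $\wt(w')\,(t/q)^{\fix(w')}=t\wt(w)$, so
\[
\sum_{w\in\NN^n,\ w_n>0}\wt(w)\,(t/q)^{\fix(w)}=t\sum_{w\in\NN^n}\wt(w).
\]
Group each side by $k=n-\fix(w)$ and apply \eqref{eq:words}. By Lemma \ref{lem:fix}(b), the condition $w_n>0$ says that all $n-k$ elements of $\mu$ are positive. Imposing it multiplies \eqref{eq:words} by $q^{n-k}$, which turns $(t/q)^{n-k}$ into $t^{n-k}$. Multiplying through by $(q;q)_n$ gives \eqref{eq:key}. Solving for $d_n(t)$ gives \eqref{eq:rec}.
\end{proof}

\begin{rmk}
Shifting values cyclically is the classical way to compare excedances with weak excedances. The map $w\mapsto w'$ is also familiar, for instance from the Knop--Sahi recursion for Jack polynomials \cite{ks}. We know of no earlier use of it to find the joint distribution of $\maj$ and $\exc$.
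\end{rmk}

\subsection{Basis monomials and the full-rank matroid}
Now let $q$ be a prime power. The following formula is due to Liao \cite{liao}, and its $q=1$ case to Ferroni, Matherne, Stevens, and Vecchi \cite[Theorem 1.9]{fmsv}. Grouping chains by their top element, as we do here, is standard; compare \cite[Section 2]{bv}.

\begin{prop}\label{prop:chow}
For $1\le r\le n$,
\[
H_{n,r}(t)=\sum_{k=0}^{r-1}\qnom nk d_k(t)\,[r-k]_t .
\]
\end{prop}
\begin{proof}
Weight each basis monomial by $t^{\deg}$. We claim that the monomials ending at a given subspace $V$ of dimension $k<r$ have total weight $d_k(t)$. This is clear for $k=0$. For $k\ge1$, such a monomial is uniquely $m\,x_V^a$, where $m$ ends at a subspace of $V$ of dimension $j<k$ and $1\le a\le k-j-1$. By induction, the total weight is $\sum_{j<k}\qnom kj d_j(t)\,t\,[k-j-1]_t$, which equals $d_k(t)$ by \eqref{eq:rec}.

Every basis monomial is uniquely $m\,x_\top^a$, where $m$ ends at a subspace of dimension $k<r$ and $0\le a\le r-k-1$. Summing the weights gives the formula.
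\end{proof}

\begin{cor}\label{cor:full}
For $n\ge1$, we have $H_{n,n}(t)=A_n(t)$.
\end{cor}
\begin{proof}
By \eqref{eq:wachs}, $A_n(t)=\sum_{k=0}^n\qnom nk d_k(t)$. Proposition \ref{prop:chow} and \eqref{eq:key} then give
\[
(1-t)H_{n,n}(t)=\sum_{k=0}^n\qnom nk d_k(t)\,(1-t^{n-k})=(1-t)A_n(t).\qedhere
\]
\end{proof}

\subsection{Matroids of lower rank}
It remains to compare consecutive ranks.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The polynomial $t[m-1]_t=t+\dots+t^{m-1}$ is unchanged by $f(t)\mapsto t^mf(1/t)$. So induction on \eqref{eq:rec} shows that $d_k(t)=t^kd_k(1/t)$ for all $k$. For $1\le j\le n-1$, Proposition \ref{prop:chow}, this symmetry, and \eqref{eq:wachs} give in turn
\begin{align*}
H_{n,j+1}(t)-H_{n,j}(t)&=\sum_{k=0}^j\qnom nk d_k(t)\,t^{j-k}
=t^j\sum_{k=0}^j\qnom nk d_k(1/t)\\
&=\sum_{\sigma\in F_{n,n-j}}q^{\maj(\sigma)-\exc(\sigma)}t^{j-\exc(\sigma)}.
\end{align*}
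Sum over $j=r,\dots,n-1$ and apply Corollary \ref{cor:full}.
\end{proof}

\begin{rmk}
For $n\ge2$, comparing Proposition \ref{prop:chow} with \eqref{eq:rec} gives $H_{n,n-1}(t)=d_n(t)/t$, the other special case singled out in \cite{hrs}.
\end{rmk}

\begin{rmk}
Section \ref{sec:words} also reproves the Shareshian--Wachs formula \cite{sw}. Put $e_q(x)=\sum_n x^n/[n]_q!$ and $D(x)=\sum_n d_n(t)x^n/[n]_q!$. Equation \eqref{eq:key} says that $D(x)\big(e_q(tx)-te_q(x)\big)=1-t$. Hence, by \eqref{eq:wachs},
\[
\sum_{n\ge0}\frac{x^n}{[n]_q!}\sum_{\sigma\in\Sym_n}q^{\maj(\sigma)-\exc(\sigma)}t^{\exc(\sigma)}z^{\fix(\sigma)}
=e_q(zx)D(x)=\frac{(1-t)\,e_q(zx)}{e_q(tx)-t\,e_q(x)}.
\]
\end{rmk}

\section{Charney--Davis quantities of vector space matroids}\label{sec:cd}
Both formulas in Theorem \ref{thm:cd} come from evaluating the preceding identities at $t=-1$.

\begin{proof}[Proof of Theorem \ref{thm:cd}]
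For $n=2a\ge2$ and $t=-1$, equation \eqref{eq:key} reduces to $\sum_{b=0}^a\qnom{2a}{2b}d_{2b}(-1)=0$. Thus $d_{2a}(-1)=E_{2a,q}$ by \eqref{eq:secant}. For odd $r$, the value of $[r-k]_t$ at $t=-1$ is $1$ for even $k$ and $0$ for odd $k$. Proposition \ref{prop:chow} now gives the first formula.

Set $\Delta_{0,q}=1$. For $a\ge1$, expanding $\Delta_{a,q}$ along its first column gives
\[
\sum_{i=0}^a\frac{(-1)^i}{[2i]_q!}\,\Delta_{a-i,q}=0.
\]
Multiplying by $(-1)^a[2a]_q!$ shows that the numbers $(-1)^a[2a]_q!\,\Delta_{a,q}$ satisfy \eqref{eq:secant}. They therefore equal $E_{2a,q}$, and the second formula follows from the first.
\end{proof}

\section{Invariants of uniform matroids}\label{sec:uniform}
The proper flats of the uniform matroid $U_{n,r}$ are the subsets of $[n]$ with fewer than $r$ elements. The proof of Proposition \ref{prop:chow} applies with subsets in place of subspaces and with $q=1$. Everything after it uses only that proposition and the identities of Section \ref{sec:words}.

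\begin{cor}[\cite{hrs}, Section 5]
Theorems \ref{thm:main} and \ref{thm:cd} hold for $U_{n,r}$ with $q=1$. In particular, the Hilbert series of $A(U_{n,n})$ is the $n$th Eulerian polynomial.
\end{cor}

\section{Future work}\label{sec:future}
Rotation does not preserve cycle type, so our argument does not reach the refinements by cycle type in \cite{sw}. Is there an equally short route to those? It would also be interesting to know whether a version of Lemma \ref{lem:rot} gives the analogous formulas for colored permutations.

\end{document}
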